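\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\wh}{\widehat}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\co}{\operatorname{R}}

\title{Factorization, divisorial valuations, and retract rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper has two aims. The first is to find the exact hypothesis on a group under which the factorization theorem of Krashen \cite{Kra} holds. The second is to prove the resulting local-global principle with completions at discrete valuations in place of the fields used in patching.

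Let $T$ be a complete discrete valuation ring with uniformizer $t$, fraction field $K$ and residue field $k$. Let $F$ be a \emph{semi-global field} over $T$, that is, a function field in one variable over $K$. Linear algebraic groups are smooth and affine.

Extending the work of Harbater, Hartmann and Krashen on rational groups \cite{HHK}, Krashen showed that factorization holds for connected retract rational groups over $F$. He deduced a local-global principle, with respect to patches, for the varieties on which they act transitively (\cite{Kra}, Theorems~5.1.1 and~2.2.4). Some hypothesis is needed, by the examples of \cite{CTPS, CHHKPS}. For groups with good reduction, see \cite{CHHKPS, BS}. Patches may be replaced by the set of all rank one valuations \cite{HHKP}, and that paper leaves open whether discrete valuations suffice. Gille and Parimala \cite{GP1, GP2} showed that they do for twisted flag varieties and for torsors under reductive groups, when $\cha(k)$ avoids certain primes depending on the group.

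We improve both halves of Krashen's theorem.

\medskip\noindent
\textbf{The hypothesis.} In every characteristic, the group need only be retract rational over the completions of $F$ along the closed fiber. When $\cha(k) = 0$, this local condition is necessary and sufficient for the principle to persist under base change and finite covers. In every characteristic, a group has factorization over all semi-global overfields only if it is retract rational.

\medskip\noindent
\textbf{The conclusion.} When $\cha(k) = 0$, the principle holds for all transitive varieties with respect to divisorial valuations. In fact we answer the question of \cite{HHKP} in this case for arbitrary varieties, with no group present.

\medskip
When $\cha(k) = p > 0$, our result for divisorial valuations falls short of a rational point: we obtain a zero-cycle whose degree is a power of $p$. We do not know whether a point always exists, and in this case our results do not contain those of \cite{GP1, GP2}.

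\section{Patches, valuations and local-global principles}

\subsection{Fields attached to models and valuations}

\begin{defn}[Models]
A \textbf{model} of $F$ is a normal integral projective $T$-curve $\wh X$ with function field $F$, together with a finite $T$-morphism to $\PP^1_T$, such that the set $S$ of closed points above $\infty$ contains all nonregular points of the reduced closed fiber. We write $\mc U$ for the set of components of the complement of $S$ in that fiber.
\end{defn}

Any normal projective $T$-curve with function field $F$ can be made into a model, with $S$ containing a given finite set of closed points (\cite{HH}, Proposition~6.6). As in \cite{Kra}, a closed point $P$, a component $U \in \mc U$ and a branch $\wp$ at a point of $S$ have complete rings $\wh R_P, \wh R_U, \wh R_\wp$, with fraction fields $F_P, F_U, F_\wp$. We call the fields $F_P$ ($P \in S$) and $F_U$ ($U \in \mc U$) the \textbf{patches} of the model. We also write $F_P^h \subset F_P$ for the fraction field of the henselization of $\mc O_{\wh X, P}$.

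\begin{defn}[Factorization and transitivity]
\textbf{Factorization holds} for a group $G$ with respect to $\wh X$ if, for every $(g_\wp) \in \prod G(F_\wp)$, there are $g_P \in G(F_P)$ and $g_U \in G(F_U)$ with $g_\wp = g_P g_U$ for each branch $\wp$ at $P$ on $U$. A $G$-variety $H$ is \textbf{transitive} if $G(L)$ is transitive on $H(L)$ for every field extension $L/F$.
\end{defn}

\begin{prop}[\cite{Kra}, Proposition~4.1.4]\label{transitive}
If factorization holds for $G$ with respect to $\wh X$, then a transitive $G$-variety with a point over every patch has an $F$-point.
\end{prop}

\begin{defn}[Divisorial valuations]
A discrete valuation $v$ of $F$ is \textbf{vertical} if its ring dominates $T$ and its residue field is transcendental over $k$. It is \textbf{divisorial} if it is vertical or trivial on $K$. We write $F_v$ for the completion.
\end{defn}

The divisorial valuations are those defined by prime divisors on regular projective $T$-curves with function field $F$. Each branch field $F_\wp$ contains $F_v$, where $v$ is the vertical valuation of the component on which $\wp$ lies. For any model, each $F_v$ contains one of the patches (\cite{HHK15}, Proposition~7.4).

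\begin{defn}[Admissible extensions]
An \textbf{admissible extension} of $F$ is a semi-global field $F'$, over a complete discrete valuation ring $T'$ dominating $T$, which is a finite extension of a compositum $F K'$ over $K$, where $K' = \Frac(T')$.
\end{defn}

Thus one extends the base and passes to a finite cover of the curve. The field $F$ itself is admissible.

\subsection{The local-global principles}

The following is our main result.

\begin{thm}[Exact local-global principle for divisorial valuations]\label{main}
Suppose $\cha(k) = 0$, and let $G$ be a connected linear algebraic group over $F$. The following are equivalent:
\begin{enumerate}
\item $G$ is retract rational over $F_v$ for every vertical valuation $v$;
\item factorization holds for $G$ with respect to every model of every admissible extension $F'$;
\item for every admissible $F'$, a transitive $G_{F'}$-variety with a point over each divisorial completion of $F'$ has an $F'$-point;
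\item statement (3) holds for $G_{F'}$-torsors.
\end{enumerate}
\end{thm}

The next three theorems hold in every characteristic. They are proved in Sections~\ref{sec fact}, \ref{sec val} and \ref{sec conv} respectively.

\begin{thm}[Factorization under a local hypothesis]\label{factorization}
Let $\wh X$ be a model of $F$ and $G$ a connected linear algebraic group over $F$. If $G$ is retract rational over each branch field $F_\wp$, then factorization holds for $G$ with respect to $\wh X$.
\end{thm}

\begin{thm}[From valuations to patches]\label{comparison}
Let $Z$ be an $F$-scheme of finite type with $Z(F_v) \neq \emptyset$ for every divisorial $v$.
\begin{enumerate}
\item If $\cha(k) = 0$, then $Z$ has a point over every patch of some model of $F$.
\item If $\cha(k) = p > 0$ and $\ell \neq p$ is prime, then $Z$ has a point over every patch of some model of a finite extension of $F$ of degree prime to $\ell$.
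\end{enumerate}
\end{thm}

\begin{thm}[Converse to Krashen's theorem]\label{converse}
A linear algebraic group $G$ over an infinite field $E$ is connected and retract rational if and only if factorization holds for $G$ with respect to every model of every semi-global field containing $E$.
\end{thm}

\begin{cor}[Positive residue characteristic]
Suppose $\cha(k) = p > 0$, and let $G$ be a connected linear algebraic group over $F$ which is retract rational over $F_v$ for every vertical $v$. A transitive $G$-variety with a point over every divisorial completion of $F$ has a zero-cycle whose degree is a power of $p$.
\end{cor}
\begin{proof}
Vertical valuations of a finite extension of $F$ restrict to vertical valuations of $F$. So by Theorem~\ref{comparison}, Theorem~\ref{factorization} and Proposition~\ref{transitive}, for each $\ell \neq p$ the variety has a point over an extension of degree prime to $\ell$.
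\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first check that a vertical valuation $w$ of an admissible $F'$ restricts to a vertical valuation $v$ of $F$. Certainly $v$ is discrete and dominates $T$. Suppose its residue field is algebraic over $k$, and let $K_1$ be the algebraic closure of $K$ in $F_v$. By Hensel's lemma, $K_1$ and $F_v$ have the same residue field. Write $t = u\pi^e$ with $\pi$ a uniformizer and $u$ a unit of $F_v$. By Hensel's lemma again, $u = u_1u_2^e$ for units $u_1 \in K_1$ and $u_2 \in F_v$, so the uniformizer $u_2\pi$ lies in $K_1$. Hence $K_1$ is dense in $F_v$, and $FK'$ lies in the closure of $K_1K'$ in $F'_w$. The residue field of $w$ is then algebraic over that of $T'$, a contradiction.

Every branch field of $F'$ therefore contains $F_v$ for some vertical $v$, and (1) implies (2) by Theorem~\ref{factorization}. Next, (2) implies (3) by Theorem~\ref{comparison} and Proposition~\ref{transitive}, and (4) is a special case of (3). That (4) implies (1) is Proposition~\ref{necessity} below.
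\end{proof}

\begin{rem}
Condition (1) is strictly weaker than retract rationality over $F$. If the reduction graph of $F$ has two independent loops, then $F$ has a Galois extension with group $(\Z/2)^2$ which splits over every $F_v$ (\cite{HHK15}, Sections~5--7). Its norm one torus is split over every $F_v$, but is not retract rational over $F$ (see \cite{CTS}).
\end{rem}

\section{Factorization for locally retract rational groups}\label{sec fact}

\subsection{Overview and preliminaries}

A variety is \textbf{retract rational} if some nonempty open subset of it is a retract of an open subset of affine space. Equivalently, there is a morphism to it from an open subset of affine space which has a rational section. The difficulty in Theorem~\ref{factorization} is that such a morphism is given only over the branch fields. We will show that it can be chosen over $F$, with only the section defined over the larger field.

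Call $g \in G(L)$ \textbf{$R$-trivial} if there is a rational map $c : \A^1_L \dashrightarrow G_L$, defined at $0$ and $1$, with $c(0) = 1$ and $c(1) = g$.

\begin{lem}[Parametrization over the ground field]\label{param}
Let $G$ be a linear algebraic group over an infinite field $E$, let $L/E$ be a separable extension, and let $g \in G(L)$ be $R$-trivial. Then there are an open set $W \subset \A^n_E$, an $E$-morphism $f : W \to G$ and a point $w \in W(L)$ with $f(w) = g$.
\end{lem}

The proof is deferred to the end of the section.

\begin{cor}\label{section}
Let $G$ be a connected linear algebraic group over an infinite field $E$, and let $L/E$ be separable. The following are equivalent:
\begin{enumerate}
\item $G_L$ is retract rational;
\item the generic point $\eta \in G(L(G))$ is $R$-trivial;
\item there is an $E$-morphism $f : W \to G$, with $W$ open in an affine space, which has a rational section over $L$.
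\end{enumerate}
\end{cor}
\begin{proof}
Suppose the open set $Y \subset G_L$ is a retract of an open subset of affine space. It has an $L$-point, so after a translation it contains $1$. The line joining the images of $1$ and $\eta$ in affine space retracts to a curve joining $1$ and $\eta$. So (1) implies (2). Lemma~\ref{param}, applied to the separable extension $L(G)/E$, shows that (2) implies (3). Clearly (3) implies (1).
\end{proof}

The equivalence of (1) and (2) is due to Colliot-Th\'el\`ene and Sansuc for tori \cite{CTS}, to Gille for isotropic simply connected groups \cite{Gil}, and to Sawant for all semisimple simply connected groups \cite{Saw}. Like Sawant, we use the rigidity of the trivial torsor on $\PP^1$, a tool from work on the Grothendieck--Serre conjecture \cite{FP, BCS}. Our torsor is built from the Galois conjugates of a curve rather than from parabolic subgroups.

\subsection{Factorization}

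\begin{proof}[Proof of Theorem~\ref{factorization}]
We reduce to $\PP^1_T$ as in \cite{Kra}. Let $E \subset F$ be its function field. Let $F_1, F_2, F_0$ be the fields attached to $\infty$, to $\A^1_k$ and to the unique branch, and let $\wh R_1, \wh R_2, \wh R_0$ be the corresponding rings. By \cite{HH}, Lemma~6.2, the algebras $F \otimes_E F_i$ are respectively $\prod F_P$, $\prod F_U$ and $\prod F_\wp$. The Weil restriction $\co_{F/E}G$ is a connected linear algebraic group (\cite{CGP}, A.5.2 and A.5.9). Over $F_0$ it is the product of the groups $\co_{F_\wp/F_0}G_{F_\wp}$. This is retract rational, because Weil restriction preserves affine spaces, open immersions and retractions.

We may thus assume that $G$ is defined over $E$ and retract rational over $F_0$, and we must prove $G(F_0) = G(F_1)G(F_2)$.

The extension $F_0/E$ is separable, being obtained by two successive completions of excellent local rings. Corollary~\ref{section} gives an $E$-morphism $f : W \to G$ with a section over a dense open set $Y \subset G_{F_0}$. The differential of $f$ is surjective along this section, so $f$ is smooth at some $E$-point of $W$. Translating, and restricting to a linear subspace, we get a rational map $\phi : \A^d_E \dashrightarrow G$ which is \'etale at $0$, with $\phi(0) = 1$.

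We claim that $G(F_1)G(F_2)$ contains a neighborhood of $1$ in $G(F_0)$. This is the argument of \cite{HHK}, Theorem~2.5, applied in an \'etale chart as in \cite{GP1}, Section~3. By the inverse function theorem, $\phi$ is an analytic isomorphism near $0 \in F_0^d$, and $\mu(a,b) = \phi^{-1}(\phi(a)\phi(b))$ is a convergent power series with linear part $a + b$. Replace $\phi(a)$ by $\phi(t^Na)$ for large $N$. Then $\phi$ is defined on $\wh R_0^d$, the set $\phi(\wh R_0^d)$ is a neighborhood of $1$, and
\[ \mu(a,b) = a + b + t\rho(a,b), \]
where the coefficients of $\rho$ lie in $\wh R_0$ and tend to $0$.

Let $c \in \wh R_0^d$ and put $a_0 = b_0 = 0$. Suppose $a_n \in \wh R_1^d$ and $b_n \in \wh R_2^d$ satisfy $\mu(a_n,b_n) \equiv c \bmod t^n$. Since $\wh R_1 + \wh R_2 = \wh R_0$ (\cite{Kra}, Lemma~3.4.4), we can write $c - \mu(a_n,b_n) = t^n(a' + b')$ with $a' \in \wh R_1^d$ and $b' \in \wh R_2^d$. Then $a_{n+1} = a_n + t^na'$ and $b_{n+1} = b_n + t^nb'$ satisfy the congruence modulo $t^{n+1}$. The limits $a \in \wh R_1^d$ and $b \in \wh R_2^d$ satisfy $\phi(c) = \phi(a)\phi(b)$, proving the claim.

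Now let $g \in G(F_0)$. Since $f$ is dominant, $G(E)$ is Zariski dense, so $\gamma^{-1}g \in Y(F_0)$ for some $\gamma \in G(E)$. Thus $g = \gamma f(w)$ with $w \in W(F_0)$. As $F_1$ is dense in $F_0$, we may choose $w_1 \in W(F_1)$ so close to $w$ that $f(w_1)^{-1}f(w) = g_1g_2$ with $g_i \in G(F_i)$. Then $g = (\gamma f(w_1) g_1)\, g_2$.
\end{proof}

\subsection{Proof of Lemma~\ref{param}}

Let $c$ be a curve joining $1$ to $g$. We may assume $L/E$ finitely generated, so that $L$ is finite and separable over a purely transcendental extension $E(y) = E(y_1, \dots, y_r)$. A rational map on $\A^n_{E(y)}$ defined at $w$ is also a rational map on $\A^{r+n}_E$ defined at $(y,w)$. So we may assume that $L/E$ is finite and separable. We may also assume $L \neq E$, since otherwise $f = c$ will do.

\medskip\noindent
\emph{A family of torsors.} Let $M$ be a Galois closure of $L/E$. Let $\sigma, \tau$ range over the $E$-embeddings $L \to M$, and let $\iota$ be the inclusion. The Weil restriction $\mathbf A = \co_{L/E}\A^2_L$ is an affine space over $E$. Over $M$ it has coordinates $\lambda_\sigma, \theta_\sigma$, permuted by the Galois group.

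Choose $q \in L[s]$ with $q(0) = 1$ and $q(1) \neq 0$, such that $c$ is defined wherever $q \neq 0$. Let $z$ be a coordinate on $\PP^1$, and set
\[ Q_\sigma = (z - \theta_\sigma)^{1 + \deg q}\, (\sigma q)\Big(\frac{\lambda_\sigma}{z - \theta_\sigma}\Big), \qquad c_\sigma = (\sigma c)\Big(\frac{\lambda_\sigma}{z - \theta_\sigma}\Big). \]
The polynomial $Q_\sigma$ is monic in $z$, so its zero locus $D_\sigma \subset \PP^1 \times \mathbf A_M$ is finite over $\mathbf A_M$ and misses $z = \infty$. The map $c_\sigma$ is a morphism from the complement of $D_\sigma$ to $G$, with value $1$ at $z = \infty$.

Let $B \subset \mathbf A_M$ be the open set over which the $D_\sigma$ are pairwise disjoint and miss $z = 0$. The open sets $V_\sigma = \PP^1_B \setminus \bigcup_{\tau \neq \sigma} D_\tau$ cover $\PP^1_B$, and any two of them meet in $V = \PP^1_B \setminus \bigcup_\tau D_\tau$. The cocycle $(c_\tau^{-1}c_\sigma)$ defines a $G$-torsor $\mc E$ on $\PP^1_B$. For a $B$-scheme $B'$, a section of $\mc E$ over $\PP^1_{B'}$ is a family $h_\sigma \in G(V_\sigma \times_B B')$ such that
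\[ h = c_\sigma h_\sigma \in G(V \times_B B') \]
is independent of $\sigma$. Call the section normalized if $h(\infty) = 1$.

\medskip\noindent
\emph{Rigidity.} Since $\mc E$ is affine and of finite type over $\PP^1_B$, the normalized sections are represented by a scheme $\mc W$ locally of finite type over $B$ (\cite{Gro}, \S4c). Two sections differ by a morphism $\PP^1_{B'} \to G$, which factors through $B'$ because $G$ is affine. So a normalized section is unique if it exists, and $\mc W \to B$ is a monomorphism.

It is also smooth. Indeed, let $I$ be an ideal of square zero in a ring $A$ over $B$. As $\mc E$ is smooth, a normalized section over $A/I$ lifts locally on $\PP^1_A$, compatibly with the normalization. The obstruction to a global lift lies in
\[ H^1\big(\PP^1_{A/I},\ \Lie(G) \otimes_E I \otimes \mc O(-\infty)\big) = 0. \]
Hence $\mc W \to B$ is an open immersion.

The Galois group permutes the pairs $(D_\sigma, c_\sigma)$. By uniqueness, the open set $\mc W \subset \mathbf A_M$ is Galois stable and the morphism $h(0) : \mc W \to G_M$ is equivariant. They descend to an open set $W \subset \mathbf A$ and an $E$-morphism $f : W \to G$.

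\medskip\noindent
\emph{The point $w$.} Let $\alpha$ be a primitive element of $L/E$, and define $w \in \mathbf A(M)$ by
\[ (\lambda_\iota, \theta_\iota) = (1,-1), \qquad (\lambda_\sigma, \theta_\sigma) = (0, \sigma\alpha) \quad (\sigma \neq \iota). \]
It is fixed by $\operatorname{Gal}(M/L)$, so $w \in \mathbf A(L)$. Over $w$, the set $D_\iota$ does not depend on $\alpha$, and it misses $0$ because $q(1) \neq 0$. For $\sigma \neq \iota$, the set $D_\sigma$ is the point $\sigma\alpha$, and $c_\sigma = 1$. As $E$ is infinite, adding a suitable element of $E$ to $\alpha$ ensures that $w \in B$. Then $h_\iota = 1$ and $h_\sigma = c_\iota$ ($\sigma \neq \iota$) form a normalized section over $w$, with $h = c_\iota$. Therefore $w \in W(L)$ and $f(w) = c_\iota|_{z=0} = c(1) = g$. \qed

\section{From valuations to patches}\label{sec val}

\subsection{Overview and preliminaries}

To prove Theorem~\ref{comparison} we blow up the closed points at which $Z$ has no local point. If this never stops, it produces a valuation of $F$. The passage between valuations and patches is in the spirit of \cite{HHKP}. To treat this valuation, we compare it with an ultraproduct of divisorial completions by means of the Ax--Kochen--Ershov principle. The use of that principle to trade one valuation of a function field for another goes back to \cite{KP}.

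\begin{lem}[see \cite{HHK15}, Proposition~5.8]\label{spread}
Let $\wh X$ be a normal projective $T$-curve with function field $F$, and let $v$ be the valuation of a component of its closed fiber. If $Z(F_v) \neq \emptyset$, then this component has a dense affine open subset $U$ such that $Z$ has a point over $F_U$, and over $F_P^h$ for all closed $P \in U$.
\end{lem}
\begin{proof}
The valuation ring of $v$ is excellent, so by Greenberg's theorem \cite{Gre}, $Z$ has a point over the henselization $F_v^h$. So it has a point over the function field of an integral \'etale $\wh X$-scheme $Y$ which has a section over a dense open subset $U$ of the component. Shrink $U$ so that it is affine, regular, and meets no other component. By Hensel's lemma the section lifts to $\wh R_U$ and to the henselization of each $\mc O_{\wh X,P}$, $P \in U$. Hence the function field of $Y$ embeds in $F_U$ and in $F_P^h$.
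\end{proof}

A field or ordered group is \emph{existentially closed} in an extension if every existential statement with parameters in it which holds in the extension already holds in it. In residue characteristic $0$ the following is the existential form of the theorem of Ax--Kochen and Ershov. In general it is a special case of Kuhlmann's theorem on tame fields.

\begin{thm}[\cite{Kuh}, Theorem~1.4]\label{AKE}
Let $M \subset L$ be henselian valued fields. Suppose that the residue characteristic is $0$, or that it is $p$ and neither field has a finite extension of degree divisible by $p$. If the value group and residue field of $M$ are existentially closed in those of $L$, then $M$ is existentially closed in $L$. In particular, an $M$-scheme of finite type with an $L$-point has an $M$-point.
\end{thm}

We also need a standard fact about ordered groups.

\begin{lem}\label{groups}
A dense subgroup $\Gamma$ of $\mathbb R$ is existentially closed in any ordered abelian group $\Delta \supset \Gamma$ for which $\Delta/\Gamma$ is torsion free.
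\end{lem}
\begin{proof}
A finite subset of $\Delta$ lies in a subgroup $\Gamma \oplus \Z\delta_1 \oplus \dots \oplus \Z\delta_r$. We need a retraction of this subgroup onto $\Gamma$ which preserves the signs of finitely many nonzero elements. This is a finite system of strict linear inequalities on the images of the $\delta_i$. It is solvable in $\Delta \otimes \Q$, hence in $\Gamma \otimes \Q$ by Fourier--Motzkin elimination. Its real solutions thus form a nonempty open set, which meets $\Gamma^r$.
\end{proof}

An \emph{$\ell$-closure} of a field, for a prime $\ell$ different from its characteristic, is the perfect closure of the fixed field of a Sylow pro-$\ell$ subgroup of its absolute Galois group. It is a union of extensions of degree prime to $\ell$, and all its finite extensions have $\ell$-power degree.

\subsection{Infinite sequences of blowups}

By \cite{Lip} and embedded resolution of curves, there is a regular projective $T$-curve $\wh X_0$ with function field $F$ whose reduced closed fiber has strict normal crossings. These properties survive the blowup of closed points.

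Let $R_0$ be the local ring of $\wh X_0$ at a closed point. For each $n \geq 0$, let $R_{n+1}$ be the local ring at a closed point on the exceptional curve of the blowup of the maximal ideal $\mf m_n \subset R_n$. Then $\mc O = \bigcup R_n$ is a valuation ring of $F$ dominating each $R_n$ (\cite{Abh}, Lemma~12). Let $M$ be the henselization of $F$ with respect to $\mc O$.

\begin{prop}\label{limit}
Suppose $Z(F_v) \neq \emptyset$ for all divisorial $v$. If $\cha(k) = 0$, then $Z(M) \neq \emptyset$. If $\cha(k) = p > 0$ and $\ell \neq p$, then $Z$ has a point over an extension of $M$ of degree prime to $\ell$.
\end{prop}
\begin{proof}
Suppose first that $\mc O$ has a nonzero prime $\mf p$ which is not maximal. For large $n$, the prime $\mf p \cap R_n$ has height one, so $\mc O_{\mf p}$ is the ring of a divisorial valuation $v$. The field $M$ is henselian for the corresponding coarsening of its valuation, so it contains $F_v^h$. Since $Z(F_v^h) \neq \emptyset$ by \cite{Gre}, we are done.

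We may therefore assume that the valuation $\nu$ of $\mc O$ has value group $\Gamma \subset \mathbb R$. Its residue field is $\kappa = \bigcup \kappa_n$, where $\kappa_n = R_n/\mf m_n$. Choose generators $a_n, b_n$ of $\mf m_n$ such that $t$ is a unit times a monomial in $a_n, b_n$. Let $v_n$ be the $\mf m_n$-adic order. This is a vertical valuation with uniformizer $a_n$ and residue field $\kappa_n(u)$, where $u$ is the class of $b_n/a_n$.

Fix a nonprincipal ultrafilter on the natural numbers, and denote ultrapowers by a star. Let $L$ be the ultraproduct of the fields $F_{v_n}$. It contains $F$, and $Z(L) \neq \emptyset$ by \L o\'s's theorem. If we give each $F_{v_n}$ a valuation dominating $R_n$, then $L$ acquires a valuation dominating $\mc O$, and its henselization $L^h$ contains $M$. We will use two such choices.

\medskip\noindent
\emph{Case 1: $\cha(k) = 0$ and $\Gamma = \Z$.} Use the valuations $v_n$. A uniformizer $\pi$ of $\mc O$ lies in $\mf m_n \setminus \mf m_n^2$ for large $n$, so $v_n(\pi) = 1$. The extension of value groups is thus the elementary extension $\Z \subset \Z^*$. The residue field of $L$ lies between $\kappa$ and $\kappa(u)^*$. As $\kappa$ is infinite, it is existentially closed in $\kappa(u)$, and hence in $\kappa(u)^*$. Theorem~\ref{AKE}, applied to $M \subset L^h$, gives $Z(M) \neq \emptyset$.

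\medskip
In the remaining cases we use the composite $\nu_n$ of $v_n$ with the $u$-adic valuation of $\kappa_n(u)$. Its residue field is $\kappa_n$, and its value group is free with basis $\nu_n(a_n), \nu_n(b_n)$. Let $\Delta$ and $\lambda$ be the resulting value group and residue field of $L$. Then
\begin{equation}\label{pure}
\kappa \subset \lambda \subset \kappa^*, \qquad \Delta/\Gamma \text{ is torsion free.}
\end{equation}
The first assertion is clear. For the second, let $f \in F^\times$ and suppose $\nu(f) \in m\Delta$. Since $\Gamma$ is archimedean and $\nu(t) > 0$, both $t^Nf$ and $t^N/f$ lie in $\mc O$ for some $N$. So for all large $n$, the element $f$ is a unit of $R_n[1/t]$, and hence is a unit of $R_n$ times a monomial $a_n^{i_n}b_n^{j_n}$. For some such $n$, the value $\nu_n(f)$ is divisible by $m$. Then $m$ divides $i_n$ and $j_n$, so $\nu(f) \in m\Gamma$.

\medskip\noindent
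\emph{Case 2: $\cha(k) = 0$ and $\Gamma$ is dense.} By \eqref{pure} and Lemma~\ref{groups}, Theorem~\ref{AKE} applies to $M \subset L^h$.

\medskip\noindent
\emph{Case 3: $\cha(k) = p$.} Let $L'$ be an $\ell$-closure of $L^h$. It is perfect with pro-$\ell$ Galois group, so it contains an $\ell$-closure $M'$ of $M$. It suffices to check the hypotheses of Theorem~\ref{AKE} for $M' \subset L'$. The value groups are $\Gamma \otimes \Z_{(\ell)} \subset \Delta \otimes \Z_{(\ell)}$. The first is dense in $\mathbb R$ and the quotient is torsion free, so Lemma~\ref{groups} applies.

Let $\kappa' \subset \lambda'$ be the residue fields. Finite extensions of $\kappa'$ have $\ell$-power degree, and $\lambda'$ is a union of extensions of $\lambda$ of degree prime to $\ell$. Let $V$ be an affine $\kappa'$-scheme of finite type with a $\lambda'$-point. It is defined over a finite extension $\kappa'' \subset \kappa'$ of $\kappa$. By \eqref{pure}, the ring $\kappa'' \otimes_\kappa \lambda$ embeds in $(\kappa'')^*$, so it is a field, namely $\kappa''\lambda \subset \lambda'$. The given point is defined over an extension of this field of some degree $d$ prime to $\ell$. Having a point in some commutative algebra of dimension $d$ is an existential condition. It therefore holds for $V$ over $(\kappa'')^*$, hence over $\kappa''$, and hence over $\kappa'$. A $\kappa'$-algebra of dimension $d$ has a residue field of degree prime to $\ell$, which must be $\kappa'$. So $V(\kappa') \neq \emptyset$, and $\kappa'$ is existentially closed in $\lambda'$.
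\end{proof}

\subsection{Proof of Theorem~\ref{comparison}}

Call a closed point $P$ \emph{good} if $Z$ has a point over $F_P^h$ when $\cha(k) = 0$, or over an extension of $F_P^h$ of degree prime to $\ell$ when $\cha(k) = p$. Call it \emph{bad} otherwise. By Lemma~\ref{spread}, each regular projective $T$-curve with function field $F$ has finitely many bad points. Starting from $\wh X_0$, blow up all the bad points, and repeat.

If this never stops, K\"onig's lemma gives an infinite sequence of bad points $P_n$, each on the exceptional curve of the preceding one. Let $R_n$ be their local rings. Henselization commutes with filtered colimits, so the field $M$ of Proposition~\ref{limit} is the union of the fields $F_{P_n}^h$. By that proposition some $P_n$ is good, a contradiction. We thus reach a curve $\wh X$ all of whose closed points are good.

If $\cha(k) = 0$, make $\wh X$ into a model in which $S$ contains the complement of the open sets given by Lemma~\ref{spread}. This proves (1).

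If $\cha(k) = p$, let $F^{(\ell)}$ be an $\ell$-closure of $F$. Let $P$ be one of the finitely many closed points of $\wh X$ with $Z(F_P^h) = \emptyset$. The ring $F_P^h \otimes_F F^{(\ell)}$ is a filtered union of finite products of fields. Each of its local rings is a field which contains $F_P^h$ and is algebraic over $F^{(\ell)}$. Such a field has only extensions of $\ell$-power degree, so $Z$ has a point over it, since $P$ is good. The spectrum of our ring is profinite, so these points spread out and glue to a point of $Z$ over the ring itself. Hence there is a finite subextension $F'$ of $F^{(\ell)}/F$ such that $Z(F_P^h \otimes_F F') \neq \emptyset$ for all closed $P$.

It follows that $Z(F'_{P'}) \neq \emptyset$ for every closed point $P'$ of the normalization of $\wh X$ in $F'$. Also $Z$ has a point over every vertical completion of $F'$. Applying Lemma~\ref{spread} to this normalization, we obtain the required model as before. \qed

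\section{Necessity of retract rationality}\label{sec conv}

\subsection{Torsors on a nodal cubic}

Loops in the closed fiber detect $R$-equivalence. For reductive groups this was shown in \cite{CHHKPS}, using a specialization map. To treat all groups we use instead the following theorem, due to \cite{CTO} for local rings of smooth varieties over infinite perfect fields.

\begin{thm}[\cite{BCS}, Theorem~1.1.1]\label{GS}
Let $G$ be a smooth group scheme over a field $L$, and $A$ a geometrically regular local $L$-algebra. A $G$-torsor over $A$ which is trivial over $\Frac(A)$ is trivial.
\end{thm}

Given a field $L$, let $\wh C$ be the projective plane curve over $L[[s]]$ with affine equation
\[ y^2 + xy = x^3 + s, \]
and let $\Phi$ be its function field. The scheme $\wh C$ is regular. Its closed fiber $C$ has a single node $P = (0,0)$. The normalization of $C$ is $\PP^1_L$, with two rational points above $P$. The function $1/x$ makes $\wh C$ a model with $S = \{P\}$, one component $U = C \setminus \{P\}$, and two branches $\wp_0, \wp_1$.

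Let $A$ be the $s$-adic completion of $\mc O_{\wh C,P}$. Then $\Phi \subset \Frac(A)$ and $A/sA = \mc O_{C,P}$. For $L'/L$ finite, $A \otimes_L L'$ is a noetherian local ring with completion $L'[[x,y]]$. So $A$ is geometrically regular over $L$.

\begin{prop}\label{nodal}
Let $G$ be a linear algebraic group over $L$, and suppose $g \in G(L)$ is not $R$-trivial. Then there is a $G$-torsor over $\Phi$ which has a point over both patches of $\wh C$, but none over $\Frac(A)$.
\end{prop}
\begin{proof}
To give a $G$-torsor on $\wh C$ is to give torsors over $\wh R_P$ and $\wh R_U$, with an isomorphism between them over each $\wh R_{\wp_i}$ (\cite{CHHKPS}, Section~1.3). So there is a torsor $\mc Z$ on $\wh C$, with sections $e_P$ over $\wh R_P$ and $e_U$ over $\wh R_U$, such that $e_P = e_U$ on $\wp_0$ and $e_P = e_Ug$ on $\wp_1$. Its generic fiber has a point over both patches.

Suppose $\mc Z$ has a point over $\Frac(A)$. By Theorem~\ref{GS} it has one over $A$, and hence a section $e$ over $\mc O_{C,P}$. Reducing $e_U$ and $e_P$ modulo $s$, write $e = e_Uc$ with $c \in G(L(C))$, and $e = e_Ph$ with $h \in G(\wh{\mc O}_{C,P})$. Then $c = h$ on the first branch and $c = gh$ on the second. So $c$ is a rational map $\PP^1_L \dashrightarrow G$ which is defined at the two points above $P$, with values $h(P)$ and $gh(P)$. The curve $c \cdot h(P)^{-1}$ shows that $g$ is $R$-trivial, a contradiction.
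\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
One direction is Krashen's theorem, which is contained in Theorem~\ref{factorization}. Conversely, suppose factorization always holds. By Propositions~\ref{transitive} and~\ref{nodal}, every point of $G$ over every extension $L/E$ is $R$-trivial. Taking $L$ algebraically closed shows that $G$ is connected. Taking $L = E(G)$ shows that the generic point is $R$-trivial, so $G$ is retract rational by Corollary~\ref{section}.
\end{proof}

\subsection{Admissible counterexamples}

In the construction above, the field of definition of $G$ is trivially valued. To obtain an admissible extension we must respect the valuation of $K$. The next lemma allows us to do so.

\begin{lem}[Making a group constant]\label{constant}
Let $G$ be a connected reductive group over $N = \kappa((\pi))$, where $\cha(\kappa) = 0$, and let $L/N$ be a field extension. Let $j_1 : N \to L((s))$ be the inclusion. For some $e \geq 1$, the base changes of $G$ along $j_1$ and along
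\[ j_2 : N \to L((s)), \qquad \sum a_i\pi^i \mapsto \sum a_i\pi^is^{ei} \quad (a_i \in \kappa), \]
are isomorphic.
\end{lem}
\begin{proof}
The group $G$ is the twist of a split group $G_0$ by a cocycle with values in $G_0^{\mathrm{ad}} \rtimes \Theta$, where $\Theta$ is a finite group of pinned automorphisms. By \cite{CGR}, Theorem~1.2(b) and Corollary~1.4, this semidirect product has a finite subgroup, defined over $\Q$, to which all its torsors over fields of characteristic $0$ reduce.

Every finite extension of $N$ lies in a field $N_1 = \kappa_1((\pi^{1/e}))$, with $\kappa_1/\kappa$ finite Galois and containing the $e$-th roots of unity. So for a suitable such $N_1$, the group $G$ is the twist of $G_0$ by a cocycle of $\operatorname{Gal}(N_1/N)$ with values in $\operatorname{Aut}(G_0)(\kappa_1)$. Now $j_1$ and $j_2$ agree on $\kappa$, and
\[ N_1 \otimes_{N, j_i} L((s)) = \big(\kappa_1 \otimes_\kappa L((s))\big)[Y]\big/\big(Y^e - j_i(\pi)\big). \]
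The substitution $Y \mapsto sY$ is an isomorphism from the algebra for $i = 2$ to the one for $i = 1$. It is linear over $\kappa_1 \otimes_\kappa L((s))$ and commutes with $\operatorname{Gal}(N_1/N)$. Hence it identifies the two descent data.
\end{proof}

\begin{prop}\label{necessity}
Suppose $\cha(k) = 0$. Let $G$ be a connected linear algebraic group over $F$ which is not retract rational over $F_v$ for some vertical $v$. Then over some admissible extension $F'$ there is a nontrivial $G$-torsor with a point over every divisorial completion.
\end{prop}
\begin{proof}
Let $G_1 \subset G$ be a Levi subgroup. As a variety, $G$ is the product of $G_1$ and an affine space, so $G_1$ is not retract rational over $F_v$. A nontrivial $G_1$-torsor induces a nontrivial $G$-torsor, because $G_1$ is a retract of $G$ as a group. We may therefore assume that $G$ is reductive.

Write $F_v = \kappa((\pi))$ and put $L = F_v(G)$. By Corollary~\ref{section}, the generic point $g \in G(L)$ is not $R$-trivial. Put $T' = L[[s]]$ and $K' = L((s))$, and regard $K'$ as an extension of $K$ through the map $j_2$ of Lemma~\ref{constant}. Then $T'$ dominates $T$. Let $G' = G_L \otimes_L K'$.

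Choose a smooth affine $K$-curve $X$ with function field $F$ over which $G$ extends to a reductive group scheme $\mc G$. The restriction of $j_2$ to $F$ is a point $\xi \in X(K')$, and $\mc G_\xi \cong G'$ by Lemma~\ref{constant}. The scheme of isomorphisms between $\mc G$ and $G'$ is smooth over $X_{K'}$ (\cite{SGA3}, XXIV, \S1). So there is a connected affine \'etale $X_{K'}$-scheme $X_1$, with a $K'$-point $\xi_1$ above $\xi$, over which $\mc G \cong G'$. Its function field $K'(X_1)$ is finite over a compositum $FK'$.

We now embed $K'(X_1)$ in $\Frac(A)$. Let $z$ be a local parameter at $\xi_1$. Expansion at $\xi_1$ embeds $K'[X_1]$ in $K'[[z]]$. By the implicit function theorem, each of a finite set of algebra generators has positive radius of convergence. So for large $n$ the image lies in $T'\langle z/s^n \rangle[1/s]$, where the brackets denote restricted power series. The $T'$-algebra map $T'\langle z/s^n \rangle \to A$ sending $z/s^n$ to $x$ is injective, since it is injective modulo $s$ and $A$ has no $s$-torsion. This gives the embedding.

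Let $F'$ be the compositum of $K'(X_1)$ and $\Phi$ in $\Frac(A)$. Both fields are finite over $K'(x)$, so $F'$ is an admissible extension of $F$ and is finite over $\Phi$. By the choice of $X_1$, the base change of $G$ along $F \to F'$ is isomorphic to $G' \otimes_{K'} F'$. Thus Proposition~\ref{nodal} provides a $G_{F'}$-torsor, which is nontrivial because $F' \subset \Frac(A)$. Each divisorial completion of $F'$ contains a divisorial completion of $\Phi$, and so contains a patch of $\wh C$. The torsor therefore has a point over it.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
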